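\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amssymb,enumitem,hyperref}
\setlist[enumerate,1]{label={(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{problem*}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}\newcommand{\cK}{\mathcal K}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}
\newcommand{\EE}{\mathbb E}\newcommand{\n}{\mathfrak n}
\newcommand{\har}[1]{\cK^{[-1,0]}(#1)}
\newcommand{\Kb}[1]{\cK^{\mathrm b}(#1)}
\newcommand{\infl}{\rightarrowtail}\newcommand{\defl}{\twoheadrightarrow}
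\DeclareMathOperator{\add}{add}\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\coker}{coker}

\title[Twisted suspensions]{Twisted suspensions, with applications to $0$-Auslander categories and weight complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fang, Gorsky, Palu, Plamondon and Pressland asked whether every $0$-Auslander extriangulated category becomes a homotopy category of two-term complexes once the morphisms from injectives to projectives are factored out. We show that the answer is no, over every field, even for Hom-finite Krull--Schmidt categories with finitely many indecomposable objects. The counterexample lies in a new triangulated structure on the perfect complexes over $k[x]/(x^N)$, whose suspension is twisted by $x\mapsto x+x^{N-1}$. This triangulated category has a tilting object but no strong weight complex functor, which disproves a conjecture of Bondarko. A second example, which is not Hom-finite, shows that even an additive equivalence need not exist.
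\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cluster categories, Higgs categories and categories of walks over gentle algebras all carry extriangulated structures \cite{NP} that are $0$-Auslander in the sense of Gorsky, Nakaoka and Palu \cite{GNP}. The model for this notion is the homotopy category $\har{\cA}$ of two-term complexes over an additive category $\cA$.

Let $J$ be the ideal of a $0$-Auslander category $\cC$ generated by the morphisms from injectives to projectives. Building on work of Br\"ustle and Yang \cite{BY}, Fang, Gorsky, Palu, Plamondon and Pressland showed that $\cC/J$ is extriangulated. Their main theorem identifies it with some $\har{\cA}$ when $\cC$ is a relative two-term category of a non-positive dg category \cite[Thms.~A, B]{FGPPP}. They asked whether such an equivalence of extriangulated categories exists for every $\cC$ \cite[Problem~3.6]{FGPPP}.

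Chen \cite{Chen} proved that it does when $\cC$ is algebraic, and Yang \cite{Yang} treated rigid subcategories of algebraic triangulated categories. More recently, Silberberg \cite{Sil} and Zhang, Zhou and Zhu \cite{ZZZ} extended the theorem to complexes with more terms, again for algebraic categories. Our first main result settles the problem: algebraicity cannot be dropped, even under the usual finiteness assumptions of representation theory.

\begin{thmx}[= Theorem~\ref{t:counter}]\label{t:A}
Over every field $k$ there is a $k$-linear, Hom-finite, Krull--Schmidt $0$-Auslander category $\cC$, with finitely many indecomposable objects and with $J=0$, which is not equivalent as an extriangulated category to $\har{\cA}$ for any additive category $\cA$.
\end{thmx}

The category $\cC$ is the two-term part of the triangulated category given by our second main result.

\begin{thmx}[= Theorem~\ref{t:twist}]\label{t:B}
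Let $k$ be a field, $N\geq48$ and $R=k[x]/(x^N)$. Model $\Kb{\proj R}$ by minimal complexes of based free modules. Let $\phi$ be the automorphism which fixes objects and substitutes $x+x^{N-1}$ for $x$ in the matrices of morphisms. Then this additive category has a triangulated structure with suspension $\Sigma\phi$. Up to isomorphism, its distinguished triangles arise from the usual ones by composing the third morphism with an automorphism.
\end{thmx}

Besides Theorem~\ref{t:A}, this has two applications.
\begin{enumerate}
\item \textbf{Longer complexes.} For every $n\geq1$, the complexes concentrated in degrees $-n,\dots,0$ show that the theorems of \cite{Sil,ZZZ} also fail without algebraicity (Corollary~\ref{c:higher}).
\item \textbf{Weight complexes.} Bondarko conjectured that the weak weight complex functor of a weight structure always lifts to a triangle functor into the homotopy category of the heart \cite[Conj.~3.3.3]{Bon}. For bounded weight structures, such a lift is known to exist given a suitable filtered enhancement \cite{Bon,Sch} or a stable $\infty$-categorical one \cite{Sos}. The category of Theorem~\ref{t:B} is a counterexample to the conjecture (Corollary~\ref{c:weight}).
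\end{enumerate}

In Theorem~\ref{t:A} it is the extriangulated structure that is exotic, and the underlying additive category is $\har{\proj R}$. One can therefore still ask for an additive equivalence. This fails too, but only by a square-zero ideal. Let $J'$ consist of the morphisms that factor through an injective object and also through a projective object.

\begin{thmx}[= Theorems~\ref{t:weak} and~\ref{t:additive}]\label{t:C}
For every $0$-Auslander category $\cC$ we have $(J')^2\subseteq J\subseteq J'$, and there is an additive equivalence $\cC/J'\simeq\har{\cA}/J'$ for some $\cA$. On the other hand, there is a $0$-Auslander category with $J=0$ which is not additively equivalent to any $\har{\cA}$.
\end{thmx}

The first assertion adapts Bondarko's weak weight complex functor \cite[\S3]{Bon} to extriangulated categories. It is included to show what survives.

Triangulated categories without models were first found by Muro, Schwede and Strickland \cite{MSS}, and $k$-linear ones by Rizzardo and Van den Bergh \cite{RV}. The construction closest to ours is that of D\'iaz Cabrera and Muro \cite{DCM}. They alter the triangles of a finite triangulated category while keeping its suspension, and He and Le \cite{HL} proved that the result satisfies the octahedral axiom. The idea of altering triangles in this way goes back to Heller \cite{Hel}, and Lemma~\ref{l:octa} plays the part of the exact lifting criterion of \cite{HL}. Here we change the suspension itself, which can be detected on two-term complexes. The tool that makes this possible is a secondary trace on nilpotent endomorphisms of complexes (Theorem~\ref{t:trace}).

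We have not optimised the bound $48$. The example in Theorem~\ref{t:C} is not Hom-finite, and we leave the following open.

\begin{problem*}
Let $\cC$ be a Hom-finite Krull--Schmidt $0$-Auslander category over an algebraically closed field. Is $\cC/J$ equivalent to some $\har{\cA}$ as an additive category?
\end{problem*}

\section*{Structure of the paper}
Section~\ref{s:Aus} recalls $0$-Auslander categories, proves the positive half of Theorem~\ref{t:C}, and records a trace identity satisfied by $\har{\cA}$. The main technical work is the construction of the secondary trace in Section~\ref{s:trace}. Section~\ref{s:twist} deduces Theorem~\ref{t:B}, and Section~\ref{s:app} contains Theorem~\ref{t:A} and the two applications. Section~\ref{s:ex} gives the additive counterexample.

\section{\texorpdfstring{$0$}{0}-Auslander extriangulated categories}\label{s:Aus}

\subsection{Generalities}
We use the terminology of \cite{NP}. An extension-closed subcategory of a triangulated category is extriangulated, with $\EE(Z,X)=\Hom(Z,\Sigma X)$. This is how we regard the subcategory $\cK^{[-n,0]}(\cA)\subseteq\Kb{\cA}$ of complexes concentrated in degrees $-n,\dots,0$. An equivalence of extriangulated categories is a pair $(F,\alpha)$, where $F$ is an additive equivalence and $\alpha\colon\EE(-,-)\to\EE(F-,F-)$ is a natural isomorphism compatible with realisations.

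\begin{definition}[\cite{GNP}]
An extriangulated category is \emph{$0$-Auslander} if every object $X$ has a conflation $P_1\infl P_0\defl X$ with $P_0,P_1$ projective, and every projective $P$ has a conflation $P\infl Q\defl I$ with $Q$ projective-injective and $I$ injective.
\end{definition}

This definition is self-dual \cite[Prop.~3.6]{GNP}. We write $\cP$ and $\cI$ for the subcategories of projectives and injectives, and $(\cP)$ and $(\cI)$ for the ideals they generate. Thus $J'=(\cP)\cap(\cI)$.

\subsection{Ideal quotients}

\begin{theorem}\label{t:weak}
Let $\cC$ be $0$-Auslander and $\cA=\cP/(\cP\cap\cI)$. Then $(J')^2\subseteq J\subseteq J'$, and there is an additive equivalence $\cC/J'\simeq\har{\cA}/J'$.
\end{theorem}

\begin{proof}
The inclusions follow from the definitions. By \cite[Prop.~3.30]{NP} we may factor out the projective-injective objects, and so assume that $\cP\cap\cI=0$ and $\cA=\cP$. Then $P\to0$ is an inflation for $P\in\cP$, and $0\to I$ is a deflation for $I\in\cI$. Hence $\cC(\cP,\cI)=0$, and every morphism $d\colon P_1\to P_0$ in $\cP$ is an inflation \cite[Cor.~3.16]{NP}.

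Consider the category of conflations $P_1\xrightarrow{d}P_0\xrightarrow{p}X\overset{\delta}{\dashrightarrow}$ with $P_i\in\cP$. Its forgetful functors to $\cC$ and to the category of two-term complexes over $\cP$ are essentially surjective. They are full by projectivity, (ET3) and (ET3$^{\mathrm{op}}$). Let $(f_1,f_0,f)$ be a morphism from the conflation above to a second one, denoted with primes.

We have $f\in(\cP)$ if and only if $f^*\delta'=0$. Since $f^*\delta'=(f_1)_*\delta$, this means that $f_1$ factors through $d$. Next, apply the dual of \cite[Prop.~3.15]{NP} to $\delta$ and a conflation $P_1\infl0\defl I$. This gives a conflation $P_0\xrightarrow{p}X\defl I$ with $I$ injective. So $f\in(\cI)$ if and only if $fp=0$, which means that $f_0$ factors through $d'$.

Therefore $\cC/J'$ is equivalent to the category of two-term complexes modulo the chain maps of the form $(h_1d,d'h_0)$. The same argument, applied to the tautological conflations of $\har{\cP}$, gives the same description of $\har{\cP}/J'$.
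\end{proof}

\subsection{A trace identity}
A \emph{trace} on an additive category is a family of homomorphisms $t$ from the groups $\End(X)$ to a fixed abelian group, such that $t(ab)=t(ba)$ whenever both composites are defined.

\begin{lemma}\label{l:obstruction}
Let $t$ be a trace on $\cK^{[-n,0]}(\cA)$, where $n\geq1$, and let $p$ be a nilpotent endomorphism of $P\in\cA$. Then $t(p)+t(\Sigma p)=0$.
\end{lemma}

\begin{proof}
Let $X_j=(P\xrightarrow{p^j}P)$, in degrees $-1$ and $0$, and let $p_j=(p,p)\in\End(X_j)$. The chain maps $a=(1,p)\colon X_j\to X_{j+1}$ and $b=(p,1)\colon X_{j+1}\to X_j$ satisfy $ba=p_j$ and $ab=p_{j+1}$. So $t(p_j)$ is independent of $j$. Now $X_0$ is contractible, while $X_j=\Sigma P\oplus P$ for large $j$.
\end{proof}

\section{Secondary traces}\label{s:trace}

\subsection{Minimal complexes}
Fix a field $k$ and put $R_n=k[x]/(x^n)$. We write $[x^i]r$ for the coefficient of $x^i$ in $r$, and $\partial=x\frac{d}{dx}$. Differentials raise degree, and $\str f=\sum_i(-1)^i\tr f^i$ is the supertrace.

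For $n\geq3$, let $\cT_n\subseteq\Kb{\proj R_n}$ be the full subcategory of complexes whose terms have the form $R_n^r$ and whose differentials vanish modulo $x$. The inclusion is an equivalence, so $\cT_n$ is triangulated. Expand a chain map entrywise as $f=f_0+xf_1+\cdots$ with matrices $f_i$ over $k$, and put
\[Df=x^{n-1}f_1,\qquad\phi(f)=f+Df.\]
Then $Df$ is a chain map. If $f$ is null-homotopic, then $f_0=0$, so $Df=x^{n-2}f$ is null-homotopic too. We have $D(gf)=(Dg)f+g(Df)$, $(Dg)(Df)=0$ and $D^2=0$. Hence $\phi$ is a $k$-linear automorphism of $\cT_n$ which fixes objects and commutes with $\Sigma$.

For an endomorphism $f$ put $\langle f\rangle=[x^{n-1}]\str f$. Then $\langle fg\rangle=\langle gf\rangle$. Since $R_n$ is a symmetric algebra, this form makes the complexes $\Hom^\bullet(X,Y)$ and $\Hom^\bullet(Y,X)$ dual to each other. It therefore gives a perfect pairing
\begin{equation}\label{e:Serre}
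\cT_n(Y,X)\times\cT_n(X,Y)\to k,\qquad(w,a)\mapsto\langle wa\rangle .
\end{equation}

\begin{theorem}\label{t:trace}
There is a $k$-valued function $\vartheta$ on the endomorphisms $w$ in $\cT_{24}$ with $w^3=0$ such that
\begin{enumerate}
\item\label{i:lin} $\vartheta$ is linear on every subspace $\n\subseteq\End(X)$ with $\n^3=0$, and
\item\label{i:cyc} $\vartheta(aw)-\vartheta(wa)=\langle w\,Da\rangle$ for all $a\colon X\to X'$ and $w\colon X'\to X$ with $(aw)^3=0$ and $(wa)^3=0$.
\end{enumerate}
\end{theorem}

Here $\n^3=0$ means that any product of three elements of $\n$ vanishes in the homotopy category. The proof takes up the rest of this section. We first treat free modules, where nilpotence is strict, and then reduce to that case.

\subsection{Free modules}
An \emph{Euler operator} on a module over $R_n$, $\cO=k[[x]]$ or $k((x))$ is a $k$-linear endomorphism $E$ with $E(rv)=\partial(r)v+rE(v)$. If $E,E'$ are Euler operators on the source and target of a module map $a$, then $E'a-aE$ is a module map. In particular, so is the difference of two Euler operators on the same module.

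\begin{lemma}\label{l:Theta}
For each Euler operator $E$ on a finitely generated free $R_6$-module $P$, there is a $k$-valued function $\Theta_E$ on the endomorphisms of $P$ of cube zero, with the following properties.
\begin{enumerate}
\item It is linear on every subspace $\n\subseteq\End(P)$ with $\n^3=0$.
\item Given $(P,E)$ and $(P',E')$, and maps $a\colon P\to P'$ and $w\colon P'\to P$ with $(aw)^3=0$ and $(wa)^3=0$, we have
\[\Theta_{E'}(aw)-\Theta_E(wa)=[x]\tr\bigl(w(E'a-aE)\bigr).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a lift of $(P,E)$ to a free $\cO$-module $\hat P$ with an Euler operator $\hat E$, and let $V=\hat P\otimes_\cO k((x))$. Call $u\in\End(V)$ \emph{small} on an $\cO$-lattice $L\subseteq V$ if $uL\subseteq x^2L$. In that case $\tr u\in x^2\cO$. Given such a lattice, choose an Euler operator $E_L$ on $V$ which preserves $L$, and put
\[\hat\Theta(u)=[x]\tr\bigl(u(\hat E-E_L)\bigr).\]
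Two choices of $E_L$ differ by a linear map $\gamma$ preserving $L$. As $u\gamma$ is small on $L$, they give the same value. The value does not depend on $L$ either. Indeed, any two lattices have bases of the form $(v_i)$ and $(x^{\lambda_i}v_i)$, and the Euler operator killing every $v_i$ preserves both.

Suppose that $\n^3=0$, and let $\hat\n\subseteq\End(\hat P)$ be the preimage of $\n$. Since $\hat\n^3\hat P\subseteq x^6\hat P$, every element of $\hat\n$ is small on the lattice
\[\hat P+x^{-2}\hat\n\hat P+x^{-4}\hat\n^2\hat P.\]
So $\hat\Theta$ is defined and linear on $\hat\n$. It vanishes on $x^6\End(\hat P)$, as one sees by taking $L=\hat P$ and $E_L=\hat E$. We may thus define $\Theta_E(w)=\hat\Theta(\hat w)$ for any lift $\hat w$ of $w$, and (i) holds.

For (ii), choose lifts $\hat a,\hat w$ and a lattice $L$ on which $\hat w\hat a$ is small. For large $r$, the lattice $L'=\hat aL+x^r\hat P'$ satisfies $\hat aL\subseteq L'$ and $\hat wL'\subseteq x^2L$. Hence $\hat a\hat w$ is small on $L'$, and
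\[\Theta_{E'}(aw)-\Theta_E(wa)=[x]\tr\bigl(\hat w(\hat E'\hat a-\hat a\hat E)\bigr)-[x]\tr\bigl(\hat w(E_{L'}\hat a-\hat aE_L)\bigr).\]
The operator in the last trace is small on $L$, so that term is zero.
\end{proof}

\subsection{From complexes to free modules}
Let $\cB\subseteq\Kb{\proj R_{12}}$ be the full subcategory of complexes that are isomorphic, as complexes, to direct sums of shifts of $R_{12}$ and of
\[C_j=(R_{12}\xrightarrow{x^j}R_{12}),\qquad0\leq j<12.\]
By an Euler operator on a complex we mean a family of Euler operators on its terms which commutes with the differential. Every object of $\cB$ has one: on $C_j$, take $\partial+j$ on the source and $\partial$ on the target.

\begin{lemma}\label{l:Smith}
If $X$ is a bounded complex of finitely generated free $R_{24}$-modules, then $X/x^{12}X$ belongs to $\cB$.
\end{lemma}

\begin{proof}
We use induction on the total rank. There is nothing to prove if $d\equiv0$ modulo $x^{12}$. Otherwise let $j<12$ be the least valuation of an entry of $d$. After row and column operations there are basis vectors $u,v$ such that $du=x^jv$, and such that $v$ occurs in the differential of no other basis vector. Since $d^2=0$, the entries of $d$ into $u$ and out of $v$ are killed by $x^j$, so they vanish modulo $x^{12}$. Thus $u$ and $v$ span a summand $C_j$ of $X/x^{12}X$, up to shift. Deleting $u$ and $v$ leaves a complex over $R_{24}$, because no path between two remaining basis vectors passes through $u$ or $v$.
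\end{proof}

The next lemma turns identities up to homotopy into strict ones. It combines the Bockstein complex, familiar from the d\'ecalage functor \cite[\S6]{BMS}, with the periodic resolution over a hypersurface ring \cite{Eis}.

\begin{lemma}\label{l:Phi}
There is a $k$-linear functor $\Phi\colon\cB\to\proj R_6$ with the following properties.
\begin{enumerate}
\item $[x]\tr\Phi(u)=[x]\str u$ for every endomorphism $u$ in $\cB$.
\item An Euler operator $E$ on $Y\in\cB$ induces an Euler operator $\Phi E$ on $\Phi Y$. For a chain map $a\colon Y\to Y'$, we have $(\Phi E')\Phi(a)-\Phi(a)(\Phi E)=\Phi(E'a-aE)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H=H^*(Y/x^6Y)$, and write $y$ for the action of $x$ on $H$. Let $\beta\colon H^i\to H^{i+1}$ be the Bockstein map, so that $\beta[v]=[v']$ when $dv=x^6v'$. Put $G=R_6\otimes_kH$, with $x$ acting on the first factor and $y,\beta$ on the second. Define
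\[\epsilon_i=\begin{cases}x-y&\text{for $i$ even,}\\ x^5+x^4y+\dots+y^5&\text{for $i$ odd.}\end{cases}\]
Then $\epsilon_i\epsilon_{i+1}=x^6-y^6$ acts as zero on $G$. Let $\Delta\colon G\to G$ be given by $\epsilon_i+\beta$ on $G^i$, and set $\Phi Y=\coker\Delta$. This is a $k$-linear functor on the homotopy category. By additivity, it is enough to check freeness of $\Phi Y$ and property (i) in three cases.

\emph{Case 1: $Y=R_{12}$ in degree $i$.} Here $G=A:=R_6[y]/(y^6-x^6)$ and $\Phi Y=A/(\epsilon_i)$, on which $u$ acts as $u(y)$. Each $\epsilon_i$ is monic in $y$ up to sign. So $A/(\epsilon_i)$ is free over $R_6$, and the annihilator of $\epsilon_i$ in $A$ is $(\epsilon_{i+1})$. For even $i$, the trace of $u(y)$ on $A/(\epsilon_i)$ is $u(x)$. For odd $i$, the exact sequence
\[0\to A/(x-y)\xrightarrow{\epsilon_i}A\to A/(\epsilon_i)\to0\]
shows that the trace is $6u(0)-u(x)$. In both cases (i) holds.

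\emph{Case 2: $Y=C_j$ in degrees $i,i+1$, with $j\geq6$.} Here $G^i=G^{i+1}=A$. Apply the snake lemma to the action of $\Delta$ on $0\to G^{i+1}\to G\to G^i\to0$. The connecting map is induced by $\beta$, and it vanishes because $\beta$ sends $\ker\epsilon_i=\epsilon_{i+1}G^i$ into $\epsilon_{i+1}G^{i+1}$. So $\Phi Y$ is an extension of $A/(\epsilon_i)$ by $A/(\epsilon_{i+1})$, compatibly with $u$. The computation of Case~1 now applies.

\emph{Case 3: $Y=C_j$ in degrees $i,i+1$, with $j<6$.} Now $\beta\colon H^i\to H^{i+1}$ is bijective, so $G=G^i\oplus\Delta G^i$. Moreover $\Delta G^{i+1}\subseteq\Delta G^i$, since $\Delta(\beta g)=\Delta(\epsilon_{i+1}g)$ for $g\in G^i$. Hence $\Phi Y\cong R_6\otimes_kH^i$ is free, and $\tr\Phi(u)\in k$. On the other hand, $\str u$ is killed by $x^j$, so it is divisible by $x^2$. Both sides of (i) are zero.

It remains to prove (ii). The operator $E$ acts on $H$, where $Ey=y(E+1)$ and $E\beta=\beta(E-6)$. Let $c_i\in\{1,5\}$ be the degree of $\epsilon_i$, and define integers $q_i$ by $q_0=0$ and $q_{i+1}=q_i+c_i+6$. Let $\tilde E$ be the Euler operator on $G$ given by $\partial\otimes1+1\otimes E+q_i$ on $G^i$. For $g\in G^i$ we get
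\[\tilde E\Delta g=\Delta(\tilde E+c_i)g.\]
So $\tilde E$ preserves the image of $\Delta$ and induces an Euler operator $\Phi E$ on $\Phi Y$. The commutator formula already holds on $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:trace}]
By Lemma~\ref{l:Smith}, reduction modulo $x^{12}$ is a functor $\cT_{24}\to\cB$, which we leave out of the notation. For each $X\in\cT_{24}$, choose an Euler operator $E_X$ on the complex $X/x^{12}X$. Let $F_X$ be the operator given in the standard bases by $\partial-i$ in degree $i$. Then $F_Xd-dF_X=\partial(d)-d$ vanishes modulo $x^2$, because $d$ vanishes modulo $x$. So $e_X=E_X-F_X$ is $R_{12}$-linear and is a chain map modulo $x^2$. Consequently
\[\vartheta(w)=\Theta_{\Phi E_X}(\Phi w)-[x]\str(we_X)\]
depends only on the homotopy class of $w$.

Property \ref{i:lin} follows from Lemma~\ref{l:Theta}(i). By Lemmas~\ref{l:Theta}(ii) and~\ref{l:Phi},
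\begin{align*}
\vartheta(aw)-\vartheta(wa)&=[x]\str\bigl(w(E_{X'}a-aE_X)\bigr)-[x]\str\bigl(w(e_{X'}a-ae_X)\bigr)\\
&=[x]\str\bigl(w(F_{X'}a-aF_X)\bigr)=[x]\str\bigl(w\,\partial(a)\bigr)=\str(w_0a_1).
\end{align*}
The last expression is $\langle w\,Da\rangle$, which proves \ref{i:cyc}.
\end{proof}

\section{Twisted triangulated structures}\label{s:twist}

Fix $\vartheta$ as in Theorem~\ref{t:trace}. For a morphism $f\colon X\to Y$ in $\cT_{24}$, put
\[\n(f)=\{\psi f:\ \psi\colon Y\to X,\ f\psi f=0\}\subseteq\End(X).\]
If $W\xrightarrow{e}X\xrightarrow{f}Y$ are consecutive morphisms of a distinguished triangle, then
\begin{equation}\label{e:n}
\n(f)=\{w: we=0,\ fw=0\}=\{e\psi: e\psi e=0\}.
\end{equation}
In particular $\n(f)^2=0$. For $\gamma,w\in\End(X)$ with $w^3=0$, write
\[\ell_\gamma(w)=\langle w\gamma\rangle-\vartheta(w).\]
We call $\gamma$ \emph{adapted} to a subspace $\n$ of cube zero if $\ell_\gamma$ vanishes on $\n$.

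Now fix $N\geq48$, and let $a\mapsto\bar a$ be the triangle functor $\cT_N\to\cT_{24}$ given by reduction. For $\gamma\colon\bar X\to\bar Y$, let $\gamma^\natural\colon X\to Y$ be $x^{N-24}$ times any lift of the matrices of $\gamma$. This is well defined on homotopy classes, and
\[a\gamma^\natural b=(\bar a\gamma\bar b)^\natural,\qquad\overline{\gamma^\natural}=0,\qquad Da=(D\bar a)^\natural .\]
Thus any composite of two morphisms of the form $\gamma^\natural$ is zero. In particular, $1+\gamma^\natural$ is invertible.

Put $\Sigma'=\Sigma\phi$. A \emph{twisted triangle} is a sequence
\[X\xrightarrow{f}Y\xrightarrow{g}Z\xrightarrow{\Sigma(1+\gamma^\natural)\circ h}\Sigma'X=\Sigma X,\]
where $(f,g,h)$ is a distinguished triangle of $\cT_N$ and $\gamma\in\End(\bar X)$ is adapted to $\n(\bar f)$.

\begin{theorem}\label{t:twist}
The additive category $\cT_N$, with suspension $\Sigma'$ and with the $\Sigma'$-triangles isomorphic to twisted ones as distinguished triangles, is a triangulated category $\cT'_N$.
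\end{theorem}

We prove three lemmas, all taking place in $\cT_{24}$, and then check the axioms. Given $a\colon X\to X'$ and endomorphisms $\gamma$ of $X$ and $\gamma'$ of $X'$, put
\[\rho(a)=Da+a\gamma-\gamma'a.\]
By Theorem~\ref{t:trace}\ref{i:cyc}, whenever $w\colon X'\to X$ is such that $aw$ and $wa$ have cube zero,
\begin{equation}\label{e:key}
\langle w\rho(a)\rangle=\ell_\gamma(wa)-\ell_{\gamma'}(aw).
\end{equation}

\begin{lemma}\label{l:adapted}
\leavevmode
\begin{enumerate}
\item If $\n_1,\n_2\subseteq\End(X)$ are subspaces of cube zero, then some $\gamma$ is adapted to both.
\item Let $X\xrightarrow{f}Y\xrightarrow{g}Z$ be consecutive morphisms of a distinguished triangle. If $\gamma\in\End(X)$ is adapted to $\n(f)$, then there is $\gamma'\in\End(Y)$, adapted to $\n(g)$, with $\rho(f)=0$. Conversely, if $\gamma'$ is adapted to $\n(g)$, then there is $\gamma$, adapted to $\n(f)$, with $\rho(f)=0$.
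\end{enumerate}
\end{lemma}

\begin{proof}
(i) The restrictions of $\vartheta$ to $\n_1$ and $\n_2$ are linear and agree on the intersection. They therefore extend to a linear form on $\End(X)$, which is $\langle-\,\gamma\rangle$ for some $\gamma$ by \eqref{e:Serre}.

(ii) Let $\gamma$ be adapted to $\n(f)$. The orthogonal space of $\End(Y)f$ consists of the $w\colon Y\to X$ with $fw=0$. For such $w$ we have $wf\in\n(f)$, so \eqref{e:key} with $\gamma'=0$ gives $\langle w(Df+f\gamma)\rangle=0$. Hence $Df+f\gamma=\gamma'f$ for some $\gamma'$.

Similarly, let $\gamma'$ be adapted to $\n(g)$. The orthogonal space of $f\End(X)$ consists of the $w$ with $wf=0$, and then $fw\in\n(g)$. So $Df-\gamma'f\in f\End(X)$, which provides $\gamma$.

Finally, suppose that $\rho(f)=0$. Then \eqref{e:key} gives $\ell_\gamma(\psi f)=\ell_{\gamma'}(f\psi)$ whenever $f\psi f=0$. By \eqref{e:n}, $\gamma$ is adapted to $\n(f)$ if and only if $\gamma'$ is adapted to $\n(g)$.
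\end{proof}

\begin{lemma}\label{l:natural}
Let $W\xrightarrow{e}X\xrightarrow{f}Y$ and $W'\xrightarrow{e'}X'\xrightarrow{f'}Y'$ be parts of distinguished triangles, and let $\gamma,\gamma'$ be adapted to $\n(f),\n(f')$ respectively. If $a\colon X\to X'$ satisfies $f'ae=0$, then $\rho(a)=e'\alpha+\eta f$ for some $\alpha\colon X\to W'$ and $\eta\colon Y\to X'$.
\end{lemma}

\begin{proof}
By \eqref{e:Serre}, we must show that $\langle w\rho(a)\rangle=0$ whenever $we'=0$ and $fw=0$. Since $ae$ factors through $e'$ and $f'a$ factors through $f$, we have $wa\in\n(f)$ and $aw\in\n(f')$. Now apply \eqref{e:key}.
\end{proof}

\begin{lemma}\label{l:octa}
Let $A\xrightarrow{f}B\xrightarrow{p}P$, $W\xrightarrow{v}B\xrightarrow{g}C$ and $W\xrightarrow{pv}P\xrightarrow{m}Q$ be parts of distinguished triangles. There are endomorphisms $\gamma_A,\gamma_B,\gamma_P$ with $\rho(f)=0$ and $\rho(p)=0$, such that $\gamma_A$ is adapted to both $\n(f)$ and $\n(gf)$, $\gamma_B$ is adapted to $\n(g)$, and $\gamma_P$ is adapted to $\n(m)$.
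\end{lemma}

\begin{proof}
Consider the following right ideals of $\End(B)$:
\[U=\{u:gu=0\}=v\Hom(B,W),\qquad V=\{u:pu=0\}=f\Hom(B,A).\]
The subspaces
\begin{align*}
\n_U&=\{w\in U: wU\subseteq U\cap V,\ w(U\cap V)=0\},\\
\n_V&=\{w\in V: wV\subseteq U\cap V,\ w(U\cap V)=0\}
\end{align*}
have cube zero, and contain $\n(g)$ and $\n(p)$ respectively. Choose $\gamma_B$ adapted to both. Lemma~\ref{l:adapted}(ii) provides $\gamma_A$ adapted to $\n(f)$ with $\rho(f)=0$, and also $\gamma_P$ with $\rho(p)=0$.

An element of $\n(gf)$ has the form $\psi gf$ with $gf\psi gf=0$. Then $f\psi g$ lies in $V$, maps $V$ into $U\cap V$, and kills $U$. So it lies in $\n_V$, and \eqref{e:key} gives $\ell_{\gamma_A}(\psi gf)=\ell_{\gamma_B}(f\psi g)=0$.

An element of $\n(m)$ has the form $pv\psi$ with $pv\psi pv=0$. In the same way $v\psi p\in\n_U$, and so $\ell_{\gamma_P}(pv\psi)=\ell_{\gamma_B}(v\psi p)=0$.
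\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:twist}]
For $\gamma_X\in\End(\bar X)$, write $\iota_X=1+\gamma_X^\natural$. For any $a\colon X\to X'$ in $\cT_N$, we have
\begin{equation}\label{e:iota}
\phi(a)\iota_X-\iota_{X'}a=\rho(\bar a)^\natural .
\end{equation}

\emph{(TR1).} By Lemma~\ref{l:adapted}(i), every distinguished triangle of $\cT_N$ can be twisted. So every morphism begins a twisted triangle, and $X\xrightarrow{1}X\to0\to\Sigma X$ is twisted.

\emph{(TR2).} Let $(f,g,\Sigma\iota_X\circ h)$ be twisted. By Lemma~\ref{l:adapted}(ii) and \eqref{e:iota}, there is $\gamma_Y$ adapted to $\n(\bar g)$ with $\phi(f)\iota_X=\iota_Yf$. Then $(g,h,-\Sigma(\iota_Yf))$ is twisted, and $(1,1,\Sigma\iota_X)$ is an isomorphism from it to the rotated triangle $(g,\Sigma\iota_X\circ h,-\Sigma'f)$.

\emph{(TR3).} Let $(f,g,\Sigma\iota_X\circ h)$ and $(f',g',\Sigma\iota_{X'}\circ h')$ be twisted, and suppose that $bf=f'a$. Choose $c_0$ with $c_0g=g'b$ and $h'c_0=\Sigma a\circ h$. Put $e=\Sigma^{-1}h$ and $e'=\Sigma^{-1}h'$. Lemma~\ref{l:natural} gives $\rho(\bar a)=\bar e'\alpha+\eta\bar f$. Let
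\[c=c_0+\Sigma(\alpha^\natural)\circ h.\]
Then $cg=g'b$. Since $fe=0$, we also have
\[\iota_{X'}\Sigma^{-1}(h'c)=\iota_{X'}(a+e'\alpha^\natural)e=\bigl(\iota_{X'}a+\rho(\bar a)^\natural\bigr)e=\phi(a)\iota_Xe.\]
Applying $\Sigma$ shows that $(a,b,c)$ is a morphism of $\Sigma'$-triangles.

The properties proved so far formally imply that rotation also reflects distinguished triangles. They also imply that such a triangle is determined up to isomorphism by its first morphism. See \cite[\S2]{May}.

\emph{(TR4).} Let $A\xrightarrow{f}B\xrightarrow{g}C$ be given. By the last remark, it suffices to treat one choice of triangles on $f$, $g$ and $gf$. The octahedral axiom in $\cT_N$ gives distinguished triangles
\[(f,p,f''),\qquad(g,g',g''),\qquad(gf,h',h''),\qquad(m,m',\Sigma p\circ g''),\]
with $p\colon B\to P$, such that
\begin{equation}\label{e:octa}
mp=h'g,\qquad m'h'=g',\qquad h''m=f'',\qquad g''m'=\Sigma f\circ h''.
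\end{equation}
Apply Lemma~\ref{l:octa} to their reductions, with $v=-\Sigma^{-1}\bar g''$. It shows that the four triangles become twisted when their third morphisms are replaced by
\[\Sigma\iota_A\circ f'',\qquad\Sigma\iota_B\circ g'',\qquad\Sigma\iota_A\circ h'',\qquad\Sigma(\iota_Pp)\circ g''.\]
Moreover $\phi(f)\iota_A=\iota_Bf$ and $\phi(p)\iota_B=\iota_Pp$ by \eqref{e:iota}. The first three equations of \eqref{e:octa} clearly persist. The last one persists, with $\Sigma'$ in place of $\Sigma$, because
\[\Sigma\iota_B\circ g''m'=\Sigma(\iota_Bf)\circ h''=\Sigma'f\circ\Sigma\iota_A\circ h''.\]
Finally, $\Sigma(\iota_Pp)\circ g''=\Sigma'p\circ\Sigma\iota_B\circ g''$, as the axiom requires of the fourth triangle.
\end{proof}

\section{Application to \texorpdfstring{$0$}{0}-Auslander categories and weight complexes}\label{s:app}

Let $N\geq48$ and $R=R_N$. For $n\geq1$, let $\cC_n\subseteq\cT'_N$ be the full subcategory of complexes concentrated in degrees $-n,\dots,0$. Twisting changes neither the objects of a triangle nor the groups $\Hom(Z,\Sigma^iX)$. So $\cC_n$ is extension-closed in $\cT'_N$, and hence extriangulated. Just as for $\cK^{[-n,0]}(\proj R)$, its projectives form $\add R$ and its injectives form $\add\Sigma^nR$. There are no non-zero morphisms from the latter to the former, so $J=0$.

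\begin{theorem}\label{t:counter}
The category $\cC_1$ is a $k$-linear, Hom-finite, Krull--Schmidt $0$-Auslander category with $N+1$ indecomposable objects and $J=0$. For every $n\geq1$ and every additive category $\cA$, the extriangulated categories $\cC_n$ and $\cK^{[-n,0]}(\cA)$ are not equivalent.
\end{theorem}

\begin{proof}
A complex $X=(P_1\to P_0)$ in $\cC_1$ has a conflation $P_1\infl P_0\defl X$, and a projective $P$ has a conflation $P\infl0\defl\Sigma P$. So $\cC_1$ is $0$-Auslander. Its indecomposable objects are $R$, $\Sigma R$ and $(R\xrightarrow{x^j}R)$ for $0<j<N$.

Suppose that $(F,\alpha)\colon\cK^{[-n,0]}(\cA)\to\cC_n$ is an equivalence, not necessarily $k$-linear. Choose a non-zero $P\in\cA$. It is projective, so $FP=R^r$ with $r\geq1$. Let $p$ be the nilpotent endomorphism of $P$ with $Fp=\operatorname{diag}(x,0,\dots,0)$.

Let $\delta$ be the class of the conflation $P\infl0\defl\Sigma P$, so that $p_*\delta=(\Sigma p)^*\delta$. Since $FP\to0\to F\Sigma P$ realises $\alpha(\delta)$, the morphism $\alpha(\delta)\colon F\Sigma P\to\Sigma'FP$ is invertible. Naturality of $\alpha$ gives
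\[\Sigma'(Fp)\circ\alpha(\delta)=\alpha(\delta)\circ F(\Sigma p).\]
The $R$-valued trace $t=\str\circ F$ on $\cK^{[-n,0]}(\cA)$ therefore satisfies
\[t(p)+t(\Sigma p)=\str(Fp)+\str\bigl(\Sigma\phi(Fp)\bigr)=x-(x+x^{N-1})\neq0.\]
This contradicts Lemma~\ref{l:obstruction}.
\end{proof}

Let $d\geq0$. An algebraic $d$-Auslander category with $\EE^i(\cI,\cP)=0$ for $1\leq i\leq d$ satisfies $\cC/J\simeq\cK^{[-d-1,0]}(\cA)$ for some $\cA$ \cite[Thm.~1.2]{Sil}; see also \cite{ZZZ}. Here $d$-Auslander means having enough projectives, global dimension at most $d+1$ and dominant dimension at least $d+1$.

\begin{corollary}\label{c:higher}
For every $d\geq0$, this statement is false without the word `algebraic'.
\end{corollary}

\begin{proof}
Let $n=d+1$. Stupid truncations give projective resolutions of length $n$ in $\cC_n$. The conflations $\Sigma^iP\infl0\defl\Sigma^{i+1}P$, for $0\leq i<n$, show that its dominant dimension is at least $n$. They also give $\EE^i(\Sigma^nR,R)\cong\Hom(\Sigma^{n-i+1}R,\Sigma R)=0$ for $1\leq i\leq d$. Now apply Theorem~\ref{t:counter}.
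\end{proof}

The object $R$ is tilting in $\cT'_N$: it generates under shifts and cones, and has no non-zero morphisms to its non-zero shifts. Stupid truncations define a bounded weight structure on $\cT'_N$ with heart $\add R=\proj R$. A strong weight complex functor would in particular be a triangle functor $\cT'_N\to\cK(\proj R)$ which is isomorphic to the inclusion on the heart.

\begin{corollary}\label{c:weight}
There is no such triangle functor. Hence \cite[Conj.~3.3.3]{Bon} is false, and $\cT'_N$ is not the homotopy category of a pretriangulated dg category or of a stable $\infty$-category.
\end{corollary}

\begin{proof}
Such a functor would be bijective on $\Hom(R,\Sigma'^iR)$ for all $i$, and hence fully faithful by d\'evissage. It would then restrict to an equivalence of extriangulated categories $\cC_1\simeq\har{\proj R}$, contrary to Theorem~\ref{t:counter}. The last claim follows because a bounded weight structure on the homotopy category of a stable $\infty$-category has a strong weight complex functor \cite{Sos}.
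\end{proof}

\section{An additive counterexample}\label{s:ex}

We now deform the composition rather than the suspension. The construction is inspired by the passage from $\mathbb F_2[\varepsilon]/(\varepsilon^2)$ to $\mathbb Z/4$ in \cite{MSS}, and by the use of Hochschild classes of function fields in \cite{RV}.

\begin{theorem}\label{t:additive}
Over every field $k$ there is a $k$-linear Krull--Schmidt $0$-Auslander category, with three indecomposable objects and $J=0$, which is not additively equivalent to $\har{\cA}$ for any $\cA$.
\end{theorem}

Let $K=k(s,t)$ and $\Lambda=K[\varepsilon]/(\varepsilon^2)$. Choose one representative of each $\Sigma$-orbit of indecomposable objects of $\Kb{\proj\Lambda}$, including $X=(\Lambda\xrightarrow{\varepsilon}\Lambda)$ in degrees $-1,0$. Let $\cU\simeq\Kb{\proj\Lambda}$ be the category of ordered finite direct sums of shifts of these representatives. We have $\End(X)=K\oplus K\omega$ with $\omega=(0,\varepsilon)$. By the analogue of \eqref{e:Serre} for $\Lambda$, every composite of $\omega$ with a radical morphism is zero.

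For a morphism $f$ of $\cU$, let $|f|$ be the graded matrix over $K$ whose degree $i$ part records the components of $f$ between summands $\Sigma^iX$, modulo $\Sigma^i\omega$. This defines a functor to graded vector spaces. A graded matrix $M$ defines a morphism $M\omega$, and we have $g(M\omega)f=(|g|M|f|)\omega$ and $|M\omega|=0$. Define
\[g*f=gf+\Bigl(\frac{\partial|g|}{\partial s}\,\frac{\partial|f|}{\partial t}\Bigr)\omega .\]
By the Leibniz rule, $*$ is associative. It defines a $k$-linear additive category $\cU_*$, on which $\Sigma$ is still an automorphism. The categories $\cU$ and $\cU_*$ have the same invertible morphisms, since they agree modulo the square-zero ideal of morphisms $M\omega$.

Call $f$ \emph{rational} if $|f|$ has entries in $k$, and call a diagram rational if all its morphisms are. If $f$ or $g$ is rational, then $g*f=gf$. So rational diagrams have the same morphisms and isomorphisms between them in $\cU$ as in $\cU_*$.

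\begin{lemma}\label{l:rational}
Every pair of composable morphisms in $\cU_*$ is isomorphic to a rational one. Every distinguished triangle and every octahedron in $\cU$ is isomorphic to a rational one.
\end{lemma}

\begin{proof}
Any graded base change of the multiplicity spaces of the $\Sigma^iX$ lifts to an automorphism of the object, in both categories. So it suffices to show that the corresponding diagrams of $K$-vector spaces are defined over $k$. This is clear for representations of a quiver of type $\mathsf A_3$, and for complexes.

In the notation of \eqref{e:octa}, an octahedron is generated by $f,g,p,h',m,m',h'',g''$ and their shifts. Taking multiplicity spaces of $X$ gives a finite-dimensional representation of the mesh category of $\mathbb Z\mathsf A_3$. That category is self-injective, and its indecomposable projectives have Loewy length three. So the representation is the direct sum of a projective one and one killed by the square of the radical. Both are defined over $k$, the second because the separated quiver is a disjoint union of quivers of type $\mathsf A_3$.
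\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:additive}]
Declare a triangle of $\cU_*$ distinguished if it is isomorphic to a rational distinguished triangle of $\cU$. Axioms (TR2) and (TR3) are inherited from $\cU$, since they can be checked on rational triangles.

For (TR4), we may assume by Lemma~\ref{l:rational} that the given pair $(f,g)$ is rational. Complete it to an octahedron in $\cU$, and replace this by an isomorphic rational octahedron. The result is also an octahedron in $\cU_*$. Its base is isomorphic to $(f,g)$ in $\cU$, and hence in $\cU_*$, as both pairs are rational. The same argument with a single morphism gives (TR1). So $\cU_*$ is triangulated.

Let $\cC\subseteq\cU_*$ consist of the two-term complexes. As in Section~\ref{s:app}, it is $0$-Auslander with $J=0$. Its indecomposable objects are $\Lambda$, $\Sigma\Lambda$ and $X$. The first two have endomorphism ring $\Lambda$. The endomorphism ring of $X$ is local but not commutative, because $s*t-t*s=\omega$.

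Suppose that $\cC\simeq\har{\cA}$ additively, and let $\tilde\cA$ be the idempotent completion of $\cA$. Since $\cC$ is Krull--Schmidt, it is equivalent to a full subcategory of $\har{\tilde\cA}$ which is closed under summands and contains $\tilde\cA$ and $\Sigma\tilde\cA$. Each indecomposable object of $\tilde\cA$ thus gives two non-isomorphic indecomposable objects of $\cC$ with isomorphic endomorphism rings. This forces $\tilde\cA\simeq\proj\Lambda$. But every indecomposable object of $\har{\proj\Lambda}$ has a commutative endomorphism ring, a contradiction.
\end{proof}

\end{document}
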